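\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Hom}{Hom}
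\DeclareMathOperator{\Map}{Map}
\newcommand{\Symp}{\mathrm{Sp}}\newcommand{\PSL}{\mathrm{PSL}}

\title[Stable topology of spaces of representations]{The stable topology of
spaces of surface group representations in Hermitian and split Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $\pi$ is the fundamental group of a closed oriented surface $X$ of
genus $g\geq2$, and $G$ is a connected non-compact simple Lie group with finite
centre. A homomorphism $\pi\to G$ determines a flat $G$-bundle, so $\Hom(\pi,G)$
is a disjoint union of spaces $\cX(P)$, one for each isomorphism class of smooth
$G$-bundles $P$ on $X$. Our aim is to calculate homotopy and cohomology groups
of these spaces in a range of degrees that grows linearly with $g$.

Let $\cF(P)$ be the space of flat connections on $P$, let $\cG$ be the gauge
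group, and let $\cG_0$ be the based gauge group. Since $\cX(P)=\cF(P)/\cG_0$,
there is a homotopy fibration
\begin{equation}\label{eq:fib}
\cF(P)\longrightarrow\cX(P)\longrightarrow B\cG_0=\Map_*(X,BG)_P .
\end{equation}
For compact groups $\cF(P)$ is highly connected when $g$ is large \cite{AB,DU}.
For non-compact groups it may be empty or disconnected.

Suppose first that $G$ is of Hermitian type. Then $P$ has a Toledo number
$\tau(P)$, and $\cF(P)$ is empty unless the Milnor--Wood inequality
$|\tau(P)|\leq\tau_{\max}$ holds (see \cite{BGR}). Define the {\bf defect} of
$P$ by
$$\delta(P)=\Bigl(1-\frac{|\tau(P)|}{\tau_{\max}}\Bigr)(g-1).$$
For an $\Symp(2n,\RR)$-bundle of degree $d$ this is $g-1-|d|/n$. Our main theorem
says that the defect controls the connectivity of $\cF(P)$.

\begin{theorem}\label{thm:main}
For every $G$ of Hermitian type and every $P$, the space $\cF(P)$ is
$(\delta(P)-2\dim G-1)$-connected.
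\end{theorem}

Here $k$-connected means $\lfloor k\rfloor$-connected, $(-1)$-connected means
non-empty, and the condition is void for $k<-1$. The suspension of $X$ is
homotopy equivalent to a wedge of spheres and $\pi_2(G)=0$, so \eqref{eq:fib}
gives the following.

\begin{corollary}
If $G$ is of Hermitian type and $1\leq i\leq\delta(P)-2\dim G-1$, then
$$\pi_i(\cX(P))\cong\pi_i(G)^{2g}\oplus\pi_{i+1}(G),\qquad
H^i_G(\cX(P);\ZZ)\cong H^i(B\cG;\ZZ).$$
\end{corollary}

One cannot expect more than a range linear in $\delta$. Indeed, for
$\PSL(2,\RR)$ and $\tau\neq0$, the space $\cX(P)/G$ is a vector bundle over the
symmetric product $S^{2\delta}X$ \cite{Hi1}, so it has no cohomology above degree
$4\delta$.

Split groups behave differently. Hitchin \cite{Hi2} proved that for $n\geq3$ the
space $\Hom(\pi,\PSL(n,\RR))$ has three components if $n$ is odd and six if $n$
is even. We show that this count persists in higher degrees.

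\begin{theorem}\label{thm:split}
Let $G$ be split, with trivial centre, of type $A_n$ $(n\geq2)$, $D_n$, $E_6$,
$E_7$, $E_8$ or $G_2$. Let $\kappa\in\{1,2,4\}$ be its number of Hitchin
components, and let $d_1,\dots,d_m$ be the degrees of the basic invariant
polynomials of its maximal compact subgroup. Then the series
$$\sum_i\dim H^i_G(\Hom(\pi,G);\QQ)\,t^i\qquad\text{and}\qquad
3\kappa\prod_{j=1}^m\frac{(1+t^{2d_j-1})^{2g}}{(1-t^{2d_j-2})(1-t^{2d_j})}$$
agree in all degrees $i\leq g-\dim G-3$.
\end{theorem}

The product is the Poincar\'e series of $B\cG$, and there are $2\kappa$ bundles
$P$, so the gauge groups account for two thirds of the answer. In degree zero the
last third comes from the Hitchin components. These are contractible modulo $G$,
so in positive degrees it lives on the other components. It arises from Higgs
bundles which resemble Hitchin's except at finitely many branch points.

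Most earlier work for real groups concerns connected components. We mention
Goldman \cite{Gol} and Hitchin \cite{Hi2}, the count for $\Symp(4,\RR)$ by Gothen
\cite{Go1} and by Garc\'{\i}a-Prada and Mundet i Riera \cite{GM}, which is our
starting point, and the general Cayley correspondence of \cite{BCGGO}. Our
concern is with positive degrees. There the closest results are those of Bradlow,
Garc\'{\i}a-Prada and Gothen \cite{BGG}, who compute certain homotopy groups of
the moduli spaces for $\mathrm{GL}(n,\CC)$ and $\mathrm U(p,q)$ under a
coprimality condition which makes them smooth. Betti numbers are known for
$\mathrm U(2,1)$ \cite{Go2,WW}, and the maximal components for
$\mathrm{PSp}(4,\RR)$ are described in \cite{AC}. We know of no earlier
computation of this kind for the non-maximal components of $\Symp(2n,\RR)$,
$n\geq2$. Our ranges are not claimed to be optimal, and we do not treat the
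split groups of types $B_n$ $(n\geq3)$ and $F_4$.

As in \cite{Hi2,Go1,GM}, we choose a complex structure on $X$ and use Higgs
bundles. In Section \ref{sec:higgs} we show that only the fixed points of small
index of the $\CC^*$-action matter, even though the spaces are singular. These
fixed points are determined in Section \ref{sec:lie}. For Hermitian groups this
leads, in Section \ref{sec:pairs}, to a space $\cS(L)$ of {\bf generic pairs}.
For $\Symp(2n,\RR)$ these are the quadratic pairs of \cite{GM}, in rank $n$ and
twisted by a line bundle $L$, whose discriminant is not identically zero. The key
step, proved in Section \ref{sec:proof}, is an analogue of Segal's theorem on
rational functions \cite{Se} in which the range does not depend on the genus.

\begin{theorem}\label{thm:pairs}
Let $G$ be of Hermitian type and real rank $r$. If $G$ is of tube type and the
discriminant of a generic pair has $N$ zeros, then $\cS(L)$ is
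$(\frac N{2r}-2\dim G-1)$-connected. If $G$ is not of tube type, then $\cS(L)$ is
weakly contractible.
\end{theorem}

Theorem \ref{thm:split} is proved in Section \ref{sec:split}.

\section{Representations and Higgs bundles}\label{sec:higgs}

The space $\cF(P)$ does not change when $G$ is divided by its centre, so we
assume from now on that the centre is trivial. Let $U\subset G$ be a maximal
compact subgroup and $H$ its complexification. Let $\g=\h\oplus\m$ be the
complexified Cartan decomposition, with involution $\theta$. For our groups $\g$
is simple. We put $D=\dim G$, regard $P$ also as a $U$-bundle or an $H$-bundle,
and write $K$ for the canonical bundle of $X$.

\subsection{Removing small subsets}

\begin{lemma}\label{lem:remove}
Let $Z\subset Y$ be closed. The pair $(Y,Y\setminus Z)$ is $(c-1)$-connected in
each of the following cases.

{\rm(i)} $Y$ is a quasi-projective complex scheme, each analytic germ of $Y$ is
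defined by $q$ equations in $\CC^{v+q}$ for some $q$ and a fixed $v$, and $Z$ is
algebraic of dimension at most $v-c$.

{\rm(ii)} Locally $(Y,Z)$ is the product of a Banach ball with a pair
$(Y_1,Z_1)$, where $Y_1$ is a finite-dimensional manifold and $Z_1$ is covered by
countably many smooth images of manifolds of real dimension at most
$\dim_\RR Y_1-c$.
\end{lemma}
\begin{proof}
Case (ii) is general position. For (i) we use Hamm's theorem \cite{Ha,HL}: the
link of any germ defined by $q$ equations in $\CC^n$ is $(n-q-2)$-connected.
Choose a Whitney stratification of $Y$ in which $Z$ is a union of strata, and
remove these strata in order of increasing dimension. A stratum of dimension $j$
has a neighbourhood which fibres over it with fibre the cone on the link of a
normal slice. The slice is defined by $q$ equations in $\CC^{v+q-j}$. Hence the
pair (cone, link) is $(v-j-1)$-connected, and $v-j\geq c$.
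\end{proof}

\subsection{$G$-Higgs bundles}

A {\bf Higgs bundle} $(E,\varphi)$ consists of a holomorphic $H$-bundle $E$ and a
section $\varphi\in H^0(E(\m)\otimes K)$. It is {\bf semistable} if the Higgs
vector bundle $(E(\g),\ad\varphi)$ is semistable. Let $\cC$ be the space of
semistable $(a,\varphi)$, where $a$ is a holomorphic structure on $P$. Let $\cH$
be the space of solutions of Hitchin's equations on $P$. It is contained both in
$\cC$ and in $\cF(P)$.

We use the following standard facts \cite{Hi1,Co,Si,GGM}. Under the based complex
gauge group, $\cC$ is a principal bundle over the quasi-projective scheme $R$ of
semistable Higgs bundles framed at a point $x_0$. (This is an open and closed
part of the fixed locus of $(E,\varphi)\mapsto(\theta E,-\theta\varphi)$ in the
scheme of \cite[\S9]{Si}.) The group $H\times\CC^*$ acts on $R$, with $\CC^*$
scaling $\varphi$, and there is a good quotient $M=R/\!/H$. The Hitchin map of
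$M$ is proper, so every $\CC^*$-orbit in $M$ has a limit at $0$. The quotient of
$\cH$ by the unitary gauge group maps homeomorphically onto $M$ and onto the
space $\cX(P)/\!/G$ of closed orbits. Finally, the stabiliser of a solution is a
maximal compact subgroup of the automorphism groups of its Higgs bundle and of
its flat connection.

The deformations of a point of $R$ are governed by the complex
$$C:\ E(\h)(-x_0)\xrightarrow{\ \ad\varphi\ }E(\m)\otimes K$$
(see \cite{BR}), and the germ of $R$ is the zero scheme of a map
$\HH^1(C)\to\HH^2(C)$. By semistability, a non-zero section of $E(\g)$ which
commutes with $\varphi$ has no zeros. So $\HH^0(C)=0$, and
$\dim\HH^2(C)\leq\dim\m$ by Serre duality. Thus $R$ satisfies the hypothesis of
Lemma \ref{lem:remove}(i) with $v=-\chi(C)=D(g-1)+\dim\h$.

\begin{prop}\label{prop:compare}
The inclusions $\cH\subset\cF(P)$ and $\cH\subset\cC$ are weak homotopy
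equivalences, and $H^*_G(\cX(P))\cong H^*_H(R)$.
\end{prop}
\begin{proof}
Let $Y$ be either $\cX(P)$ with its $G$-action or $R$ with its $H$-action, and
let $\bar Y$ be its space of closed orbits. Kempf--Ness theory gives a
$U$-equivariant deformation retraction $\rho:Y\to Y_0$ over $\bar Y$ such that
$Y_0/U\to\bar Y$ is a homeomorphism. The points of $Y_0$ have closed orbits, and
their stabilisers in $U$ are maximal compact subgroups of their full stabilisers.
For $\cX(P)$ this is \cite[Theorems 4.3, 7.7 and 9.1]{RS}. For $R$ it follows
from \cite{Ki,Le}, after embedding $R$ as a closed subset of a saturated open set
of semistable points in a projective space.

Let $Z$ be the quotient of $\cH$ by the based unitary gauge group. The composite
$Z\to Y\xrightarrow{\rho}Y_0$ is $U$-equivariant and induces a homeomorphism of
orbit spaces. The stabiliser of a point of $Z$ is contained in that of its image.
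These are maximal compact subgroups of conjugate groups, so they are equal. The
composite is therefore a proper continuous bijection, hence a homeomorphism, and
$Z\to Y$ is a homotopy equivalence. The proposition follows, because the based
unitary gauge group is a deformation retract of the other two based gauge groups.
\end{proof}

\subsection{Hodge bundles and their index}

A {\bf grading} is a semisimple element $s\in\h$ for which $\ad s$ has real
eigenvalues. We denote the eigenspaces by $\g_k=\h_k\oplus\m_k$ and the
centraliser of $s$ in $H$ by $H_0$. A {\bf Hodge bundle} is a Higgs bundle with a
reduction to $H_0$ for which $\varphi$ takes values in $\m_1$. Its {\bf index} is
$$\ell=-\chi\bigl(E(\h_{>0})\xrightarrow{\ \ad\varphi\ }E(\m_{>1})\otimes K\bigr).$$

We say that $y\in R$ is {\bf attracted} to $y_0\in R$ if
$y_0=\lim_{t\to0}(\lambda(t),t^n)\,y$ for some cocharacter $\lambda$ of $H$ and
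some $n>0$. Then $y_0$ is fixed by this one-parameter group. Since framed Higgs
bundles have no automorphisms, the resulting isomorphisms
$(E,\varphi)\cong(E,t^n\varphi)$ form an action of $\CC^*$ on $E$. This makes
$y_0$ a Hodge bundle.

\begin{prop}\label{prop:attract}
Every point of $R$ is attracted to a Hodge bundle. A constructible subset of $R$
whose points are attracted to Hodge bundles of index at least $c$ has dimension
at most $v-c+D$.
\end{prop}
\begin{proof}
Given $y$, extend the $\CC^*$-orbit of its image to a map $\CC\to M$. The fibre
product $R\times_M\CC$ is affine and its quotient by $H$ is $\CC$. So it has a
unique closed $H\times\CC^*$-orbit, and this orbit lies over $0$. By the
Hilbert--Mumford theorem \cite{Ke}, a one-parameter subgroup $(\lambda(t),t^n)$
drives $(y,1)$ into that orbit, and necessarily $n>0$.

There are countably many pairs $(\lambda,n)$. The attractor of each is a scheme
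of finite type, whose tangent space at a fixed point $y_0$ is the part of
$\HH^1(C)$ of non-negative weight \cite{DG}. Each of its irreducible components
contains a fixed point, and the index of the limit is constant along the
component. At $y_0$ the complex $C$ is the direct sum of the complexes
$C_k:E(\h_k)(-x_0)\to E(\m_{k+1})\otimes K$, and $C_k$ has weight $-nk$. So the
component has dimension at most
$$\dim\HH^1(C_{\leq0})\leq v+\chi(C_{>0})+\dim\m=v-\ell-\dim\h_{>0}+\dim\m .$$
It suffices to take $\lambda$ in a fixed maximal torus and then translate by $H$,
which adds at most $\dim\h$ to the dimension.
\end{proof}

The next estimate is a form of one in \cite[\S3]{BGG}.

\begin{lemma}\label{lem:euler}
Let $(W,\Phi)$ be a semistable Higgs vector bundle of slope $t$. Suppose that
$W=A\oplus A'=B\oplus B'$, with $\Phi(A)\subset B\otimes K$ and
$\Phi(A')\subset B'\otimes K$. Let $\cK$ be the kernel of $A\to B\otimes K$, and
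let $\cQ\otimes K$ be its cokernel modulo torsion. Then $\deg\cQ\geq t\rk\cQ$ and
$$-\chi(A\to B\otimes K)\geq(g-1)(\rk\cK+\rk\cQ)-t(\rk A-\rk B).$$
\end{lemma}
\begin{proof}
With zero Higgs fields, $\cK$ is a subobject and $\cQ$ is a quotient of
$(W,\Phi)$. Hence $\deg\cK\leq t\rk\cK$ and $\deg\cQ\geq t\rk\cQ$. Now apply
Riemann--Roch to $-\chi\geq\chi(\cQ\otimes K)-\chi(\cK)$.
\end{proof}

Call a grading {\bf rigid} if it is not central in $\h$ and
$\ad e:\h_{>0}\to\m_{>1}$ is bijective for some $e\in\m_1$. In that case we write
$\Delta(e)$ for the determinant of this map. Taking $t=0$ in the lemma gives:

\begin{corollary}\label{cor:rigid}
Suppose that a semistable Hodge bundle has index $\ell<g-1$ and that its grading
is not central in $\h$. Then the grading is rigid, and $\Delta(\varphi)$ is a
non-zero section with $\ell$ zeros.
\end{corollary}

\section{Rigid gradings}\label{sec:lie}

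\subsection{Strings}

Let $s$ be rigid. By \cite{Vi}, $H_0$ has an open orbit in $\m_1$. Take $e$ in
this orbit, so that $\Delta(e)\neq0$ and $[\h_0,e]=\m_1$. Complete $e$ to an
$\mathfrak{sl}_2$-triple $(e,h,e^-)$ with $h\in\h_0$ and $e^-\in\m_{-1}$. Then
$s-h/2$ commutes with the triple. So $\g$ is a direct sum of {\bf strings}, by
which we mean $\theta$-stable irreducible submodules on which $s-h/2$ acts by a
scalar. This scalar is the {\bf shift} of the string, the dimension is its
{\bf length}, and the highest weight vector is its {\bf top}. The weight vectors
of a string lie alternately in $\h$ and $\m$.

For any $\mathfrak{sl}_2$-triple the non-trivial irreducible submodules generate
an ideal of $\g$, hence all of $\g$. Therefore:
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{an element which commutes with the triple and with all
highest weight vectors of positive weight is zero.}
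\end{equation}

\begin{lemma}\label{lem:strings}
{\rm(a)} A string of odd length greater than $1$ has its top in $\m$.

{\rm(b)} A string of even length has shift $\leq-\frac12$ if its top is in $\h$,
and shift $\geq\frac12$ if its top is in $\m$.

{\rm(c)} A string of length $1$ lies in $\h$.
\end{lemma}
\begin{proof}
The top of a string of length $2j+1$ and shift $w$ has degree $w+j$. If it lies
in $\h$ then $w+j\leq0$, because $\ad e$ is injective on $\h_{>0}$. By the Killing
form there is a dual string, of the same length and of shift $-w$, whose top has
the same type ($\h$ or $\m$) as the bottom of the given string. This proves (a)
and (b).

Suppose that $x\in\m$ spans a string of shift $w$. The image of $\ad e$ contains
$\m_{\geq1}$, so $w<1$, and by duality $|w|<1$. The map $\ad x$ sends a top either
to zero or to the top of a string of the same length, reversing its type and
adding $w$ to its shift. By (a) and (b), it kills the tops of all non-trivial
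strings. This contradicts \eqref{eq:star}.
\end{proof}

\subsection{Split groups}

Suppose that $G$ is split. Call $s$ {\bf principal} if $\m_1$ contains a
principal nilpotent of $\g$. Then $H_0$ is a maximal torus $T$ of $H$. The space
$\m_1$ is a sum of lines whose weights $\alpha_1,\dots,\alpha_m$ are the distinct
restrictions of the simple roots of $\g$, and these form a basis of the character
lattice of $T$. Let $\psi$ be the sum of the weights of $\m_{>0}$ minus the sum of
those of $\h_{>0}$, and write $\psi=\sum d_j\alpha_j$. Comparing characters of
$T$, we get
\begin{equation}\label{eq:Delta}
\Delta(e)=\mathrm{const}\cdot\prod_j e_j^{\,d_j-1},
\end{equation}
where the $e_j$ are the components of $e\in\m_1$.

In the usual coordinates, $\psi=\sum_i2\epsilon_i$ for $\mathfrak{sl}(n,\RR)$,
and $\psi=\sum_{i\text{ odd}}2\epsilon_i$ for $\mathfrak{so}(n,n)$ and
$\mathfrak{sp}(2n,\RR)$. For $E_7$, $E_8$ and $G_2$ we have
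$\psi=\sum_{\alpha>0}(-1)^{\operatorname{ht}\alpha+1}\alpha$. For $E_6$ the same
sum is taken over the long positive roots of $F_4$. This gives the following
values.
$$\begin{array}{l|l|l}
G&\h&d_1,\dots,d_m\\ \hline
\mathfrak{sl}(2m+1,\RR)&\mathfrak{so}_{2m+1}&2,4,\dots,2m\\
\mathfrak{sl}(2m,\RR)&\mathfrak{so}_{2m}&2,4,\dots,2m-2,\ m\\
\mathfrak{so}(n,n),\ n\text{ odd}&\mathfrak{so}_n\oplus\mathfrak{so}_n&2,2,4,4,\dots,n-1,n-1\\
\mathfrak{so}(n,n),\ n\text{ even}&\mathfrak{so}_n\oplus\mathfrak{so}_n&2,2,\dots,n-2,n-2,\ n/2,\ n/2\\
E_6&\mathfrak{sp}_8&2,6,8,4\\
E_7&\mathfrak{sl}_8&2,5,6,8,7,4,3\\
E_8&\mathfrak{so}_{16}&4,8,10,14,12,8,6,2\\
G_2&\mathfrak{so}_4&2,2\\ \hline
\mathfrak{sp}(2n,\RR)&\mathfrak{gl}_n&d_j=2\lceil j/2\rceil\ (j<n),\ d_n=\lceil n/2\rceil
\end{array}$$
In every row but the last, the $d_j$ are the degrees of the basic invariants of
$\h$. So the notation agrees with that of Theorem \ref{thm:split}.

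\begin{lemma}\label{lem:splitrigid}
For the groups of Theorem \ref{thm:split}, every rigid grading is principal.
\end{lemma}
\begin{proof}
A triple whose strings all have odd length and satisfy (a) and (c) is a magical
triple in the sense of \cite{BCGGO}, and $\theta$ defines its canonical real form.
By the classification in that paper, a magical triple of type $A$, $D$, $E$ or
$G_2$ whose canonical real form is split is principal.

Let $\g'$ be the sum of the strings of odd length. It is the fixed algebra of
$\exp(\pi i\ad h)$, so it is reductive of full rank, and its simple ideals are of
type $A$, $D$, $E$ or $G_2$. Strings of even length do not contribute to the
trace of $\theta$. So the trace of $\theta$ on $\g'$ is $-\rk\g$, which means that
$\g'$ has a Cartan subalgebra inside $\m$. By (c), $\g'$ is semisimple and $e$ has
a non-zero component in each simple ideal. Each of these components is magical,
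hence principal. Thus the centraliser of the triple, which lies in $\g'$, is zero.
All shifts therefore vanish, and (b) gives $\g'=\g$.
\end{proof}

\subsection{Hermitian groups}\label{ss:herm}

Now let $G$ be of Hermitian type and real rank $r$. We recall some standard facts
(see \cite{BGR}, and \cite[\S13.1]{Ca} for the centralisers). The centre of $\h$
is spanned by an element $z$ whose eigenspaces for $-1,0,1$ give a decomposition
$\g=V^*\oplus\h\oplus V$. The group $H$ has finitely many orbits in $V$. The open
one is $\Omega=\{x\mid[\h,x]=V\}$.

A non-zero $x\in V$ lies in a triple $(x,h,x^-)$ with $x^-\in V^*$. The
eigenspaces of $\ad h$ give decompositions $V=V(0)\oplus V(1)\oplus V(2)$ and
$\h=\h(-1)\oplus\h(0)\oplus\h(1)$, and $[\h,x]=V(1)\oplus V(2)$. For $x\in\Omega$
let $\mathfrak c$ be the centraliser of the triple in $\h$. There are two cases.

\begin{itemize}
\item $G$ is of {\bf tube type}: $V(1)=0$. Then $\Omega=\{f\neq0\}$ for an
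irreducible relative invariant $f$ of degree $r$, the {\bf discriminant}, and $f$
induces an isomorphism $\pi_1(\Omega)\cong\ZZ$. The algebras are
$\mathfrak{sp}(2n,\RR)$, $\mathfrak{su}(n,n)$, $\mathfrak{so}^*(4n)$,
$\mathfrak{so}(2,n)$ and $\mathfrak e_{7(-25)}$, with
$\mathfrak c=\mathfrak{so}_n$, $\mathfrak{sl}_n$, $\mathfrak{sp}_{2n}$,
$\mathfrak{so}_{n-1}$ and $\mathfrak f_4$. So $\mathfrak c$ has zero centre except
for $\mathfrak{sp}(4,\RR)=\mathfrak{so}(2,3)$.
\item $G$ is not of tube type. Then $V\setminus\Omega$ has codimension at least
$2$. The algebras are $\mathfrak{su}(n,q)$ with $n<q$, $\mathfrak{so}^*(4n+2)$ and
$\mathfrak e_{6(-14)}$, with
$\mathfrak c=\mathfrak s(\mathfrak{gl}_n\oplus\mathfrak{gl}_{q-n})$,
$\mathfrak{sp}_{2n}\oplus\CC$ and $\mathfrak{so}_7\oplus\CC$. The centre of
$\mathfrak c$ is spanned by $z-h/2$.
\end{itemize}

For $x\in\Omega$ put $p=\dim V(1)+2\dim V(2)$. The Toledo number is proportional
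to $\deg P(V)$, and the Milnor--Wood inequality reads $|\deg P(V)|\leq p(g-1)$.
Given $P$, we choose the sign of $z$ so that $\deg P(V)\leq0$. Then
\begin{equation}\label{eq:defect}
\delta=\delta(P)=g-1+\deg P(V)/p .
\end{equation}

\begin{lemma}\label{lem:hermrigid}
If $s$ is rigid and both $V_1$ and $(V^*)_1$ are non-zero, then $G$ is locally
isomorphic to $\Symp(2n,\RR)$ with $n\geq2$, and $s$ is principal.
\end{lemma}
\begin{proof}
By hypothesis a generic $e\in\m_1$ lies neither in $V$ nor in $V^*$.

Suppose first that $G$ is symplectic, so that $\g=S^2(W\oplus W^*)$ and
$\h=W\otimes W^*$. Decompose $W\oplus W^*$ into strings. None has length $1$,
since its square would contradict Lemma \ref{lem:strings}(c). The product of two
different strings, of lengths $i,j\geq2$, contains strings of lengths $i+j-1$ and
$i+j-3$ with equal shifts and tops of opposite types. By (a) and (b) this forces
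$i=j=2$, with both of the original tops in $W$ or both in $W^*$. So if there were
several strings, $e$ would lie in $V$ or in $V^*$. Hence there is only one, $e$ is
principal, and $n\geq2$.

Suppose now that $G$ is not symplectic. If $y\in\m_{\leq1}$ has generic component
$e\in\m_1$, then $\ad y$ induces a bijection $\h/\h_{\leq0}\to\m/\m_{\leq1}$. So
$H\cdot\m_{\leq1}$ is dense in $\m$, and by \cite{KR} we may take $y$ to be a
regular element of a Cartan subspace. Its centraliser $\mathfrak z$ in $\h$ is
reductive and is contained in $\h_{\leq0}$. After conjugating $y$ by an element of
$\exp\h_{<0}$, which does not change $e$, we have $\mathfrak z\subset\h_0$. Then
$s$ and $y$, and hence also $e$, commute with $\mathfrak z$.

The algebra $\mathfrak z$ has no invariant vector in a restricted root space of
dimension greater than one, since the corresponding compact group is transitive
on the unit sphere \cite{Ko}. The restricted root system is $C_r$ or $BC_r$, and
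as $G$ is not symplectic only the roots $\pm2\epsilon_i$ have multiplicity one.
So the centraliser of $\mathfrak z$ is the sum of the centre of $\mathfrak z$ and
$r$ commuting copies $\langle x_i,h_i,x_i^-\rangle$ of $\mathfrak{sl}_2$, with
$x_i\in V$ and $x_i^-\in V^*$.

Since $x_i$ and $x_i^-$ have opposite degrees, the component of $e$ in each copy
is a multiple of one of them. By hypothesis some $x_i$ and some $x_j^-$ occur.
Because $\epsilon_i\pm\epsilon_j$ are restricted roots, $\g$ contains the module
$\CC^2\otimes\CC^2$ of these two copies, with the other copies acting trivially.
Its vector with $h_i=1$ and $h_j=-1$ lies in $\h$, because $h_j\geq0$ on $V$ and
$h_i\leq0$ on $V^*$. It is a highest weight vector of weight $2$ for the triple
of $e$. This contradicts Lemma \ref{lem:strings}(a).
\end{proof}

In the rest of this section, subscripts refer to a grading $\mu$.

\begin{lemma}\label{lem:mu}
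Suppose that $\mu$ is not central in $\h$ and that $\ad x:\h_{<0}\to V_{<0}$ is
bijective for some $x\in V_0$. Then a generic $x\in V_0$ lies in $\Omega$, and one
of the following holds:

{\rm(i)} $G$ is locally $\Symp(4,\RR)$, and $\mu$ has weights $-t,0,t$ on $V$;

{\rm(ii)} $G$ is not of tube type, and $\mu$ is a negative multiple of $z-h/2$.

\noindent In both cases $\tr(\mu|V)\leq0$.
\end{lemma}
\begin{proof}
Take $x$ generic, so that $[\h_0,x]=V_0$, and take its triple in $\g_0$. The
weights of $\mu$ on the cokernel $V(0)$ of $\ad x:\h\to V$ are positive. Those on
its kernel $\mathfrak c\oplus\h(1)$ are non-negative. So the weights on
$V(1)\cong\h(-1)\cong\h(1)^*$ are non-positive, and therefore $[V(0),\h(1)]=0$.
Since $V$ is abelian, \eqref{eq:star} gives $V(0)=0$, that is, $x\in\Omega$.

Now $\mu$ lies in the reductive algebra $\mathfrak c$ and has no negative weights
on it, so it is central in $\mathfrak c$. The lists above give (i) or (ii). The
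sign in (ii) is fixed by the weight on $\h(1)$.
\end{proof}

Define $\nu(\mu)=\tr(\mu|V)/\dim V$ and
$$A(\mu)=\sum_{t<0}|t|\dim\h_t,\qquad F(\mu)=\sum_{t<0}|t|(\dim\h_t-\dim V_t).$$

\begin{lemma}\label{lem:F}
{\rm(i)} If $V_{\geq0}$ meets $\Omega$, then $F(\mu)\geq0$.

{\rm(ii)} If $V_{\leq0}\neq0$, then $A(\mu)\geq\nu(\mu)/2$. If in addition
$V_{\geq0}$ meets $\Omega$, then $F(\mu)\geq\nu(\mu)/2$.
\end{lemma}
\begin{proof}
We have $F(\mu)=\int_{-\infty}^0(\dim\h/\h_{\geq t}-\dim V/V_{\geq t})\,dt$. An
element of $V_{\geq0}\cap\Omega$ induces surjections
$\h/\h_{\geq t}\to V/V_{\geq t}$, which proves (i). If $F(\mu)=0$ these are
bijective for $t\leq0$, so the weight zero component of that element induces a
bijection $\h_{<0}\to V_{<0}$.

For (ii), take a Cartan subalgebra of $\h$, hence of $\g$, containing $\mu$, and
a closed Weyl chamber of $\g$ containing $\mu$. Write $\mu$ as a positive
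combination of some of the fundamental coweights of this chamber. On each of
them, a root either vanishes or has the same sign as on $\mu$. So they inherit the
hypotheses, and $A$, $F$ and $\nu$ are linear on the cone which they span. We may
therefore assume that $\mu$ is a fundamental coweight. Then $A$ and $F$ are
integers.

We claim that $\nu\leq2$. For classical $\g$ every root is at most $2$ on $\mu$.
In general $\nu=\langle\mu,z\rangle/\langle z,z\rangle$. This is largest when
$\mu$ and $z$ lie in the same chamber, and it is then a ratio of entries of the
inverse Cartan matrix. The maximum is $3/2$ for $E_6$ and $2$ for $E_7$.

If $\nu\leq0$ there is nothing to prove. If $\nu>0$, then $\mu$ is not central,
because $V_{\leq0}\neq0$. So $A\geq1$. If $V_{\geq0}$ meets $\Omega$, the first
paragraph and Lemma \ref{lem:mu} exclude $F=0$, so $F\geq1$.
\end{proof}

\section{Pairs}\label{sec:pairs}

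In this section and the next, $G$ is of Hermitian type.

\subsection{Generic pairs}

Let $L$ be a holomorphic line bundle. A {\bf pair} $(a,\beta)$ consists of a
holomorphic structure $a$ on $P$, defining a bundle $E$, and a holomorphic section
$\beta$ of $E(V)\otimes L$. It is {\bf generic} if $\beta$ takes values in
$\Omega$ at some point, and hence outside a finite set. We denote the space of
generic pairs by $\cS(L)$. In the tube case, the number $N$ of zeros of $f(\beta)$
depends only on $P$ and $L$. By \eqref{eq:defect}, $N=2r\delta$ when $L=K$.

In order to cut and paste, we take holomorphic structures of class $L^4$, and
sections and gauge transformations of Sobolev class $W^{1,4}$. Local holomorphic
frames exist and can be chosen to depend holomorphically on $a$, locally in $a$.
This choice does not affect the weak homotopy type of $\cC$ or of its invariant
subsets, which are principal bundles over the same subsets of $R$.

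\begin{lemma}\label{lem:submersion}
On a closed surface of any genus, $\cS(L)$ is a complex Banach manifold. The jet
of $\beta$ along an effective divisor $\Xi$, read in local holomorphic frames,
defines locally a submersion.
\end{lemma}
\begin{proof}
Consider the map $(\dot a,\dot\beta)\mapsto\bar\partial_a\dot\beta+[\dot a,\beta]$,
where $\dot\beta$ is a section of $E(V)\otimes L(-\Xi)$ and $\dot a$ is supported
in a disc, away from $\Xi$, on which $\beta$ lies in $\Omega$. Its image is closed
and of finite codimension. An element of the annihilator of the image is a
holomorphic section vanishing on the disc, so the map is onto. Both assertions
follow.
\end{proof}

Gauge orbits in $\cS(L)$ have finite codimension. So a gauge-invariant subset is
locally the product of a ball with its intersection with a finite-dimensional
transversal, which is a versal family. We measure codimensions in such families
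and apply Lemma \ref{lem:remove}(ii).

\subsection{From Higgs bundles to semistable pairs}

Assume that $\delta\geq0$ and take $L=K$. Write $\varphi=\beta+\gamma$, with
$\beta$ and $\gamma$ taking values in $V$ and $V^*$. Let $\cN\subset\cC$ be the
space of semistable pairs, defined by $\gamma=0$.

\begin{prop}\label{prop:CN}
The inclusion $\cN\subset\cC$ is $(\delta-D-1)$-connected.
\end{prop}
\begin{proof}
Let $\cC^0\subset\cC$ and $R^0\subset R$ be the open sets where $(E,\beta)$ is
semistable. Semistability is an open condition, and it is preserved when $\beta$
and $\gamma$ are rescaled independently, by means of $\CC^*$ and the centre of
$H$. So if $(E,\beta)$ is semistable, then so is $(E,\beta+\gamma)$ for every
$\gamma$. Thus $\cC^0$ deformation retracts onto $\cN$.

The set $R\setminus R^0$ is closed and invariant. By Lemma \ref{lem:remove}(i) and
Proposition \ref{prop:attract}, it is enough to show that every Hodge bundle in
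it has index $\ell\geq\delta$. For such a bundle $\gamma\neq0$. Also
$\beta\neq0$. Otherwise $E(V^*)$ and $E(V^*\oplus\h)$ would be invariant
subbundles of non-negative degree, hence of degree zero. The Higgs field would
vanish on the graded pieces of this filtration, so $E(\g)$ would be semistable
and the point would lie in $R^0$. In particular the grading is not central.

If $\ell\geq g-1$ we are done. Otherwise Corollary \ref{cor:rigid} and Lemma
\ref{lem:hermrigid} show that $G$ is locally $\Symp(2n,\RR)$ with $n\geq2$, and
that the grading is principal. Since $d_j\geq2$ for odd $j$, \eqref{eq:Delta}
shows that the components $\varphi_j$ with $j$ odd have at most $\ell$ zeros in
total. These components make up one of the symmetric matrices $\beta,\gamma$. Its
determinant is their product, with exponents at most $2$. By \eqref{eq:defect}
this determinant has at least $2n\delta$ zeros. Hence $\ell\geq n\delta$.
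\end{proof}

\subsection{From semistable pairs to generic pairs}

Write $\cS=\cS(K)$.

\begin{prop}\label{prop:NS}
The inclusion $\cN\cap\cS\subset\cN$ is $(g-2)$-connected.
\end{prop}
\begin{proof}
The scheme of framed semistable pairs has deformation complex
$C^+:E(\h)(-x_0)\to E(V)\otimes K$. It satisfies the hypothesis of Lemma
\ref{lem:remove}(i) with $v^+=-\chi(C^+)$. Let $Z$ be an irreducible component of
the locus of non-generic pairs. At a general point of $Z$, let $\cQ\otimes K\neq0$
be the cokernel of $C^+$ modulo torsion.

The kernel of $C^+\to\cQ\otimes K[-1]$ is a complex with torsion cokernel, so its
$\HH^2$ vanishes. Hence $\HH^1(C^+)\to H^0(\cQ\otimes K)$ is onto, and
$\HH^2(C^+)=H^1(\cQ\otimes K)$. On a dense open subset of $Z\times X$ the value of
$\beta$ stays in a single $H$-orbit. So the tangent space to $Z$ maps to zero in
$H^0(\cQ\otimes K)$. Since $\deg\cQ\geq0$ by Lemma \ref{lem:euler}, we obtain
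$\dim Z\leq v^+-\chi(\cQ\otimes K)\leq v^+-(g-1)$.
\end{proof}

\begin{prop}\label{prop:SN}
The set $\cS\setminus\cN$ has complex codimension at least $\delta-\dim V$ in
$\cS$.
\end{prop}
\begin{proof}
Let $(E,\beta)$ be a general point of a component of the unstable locus in a
versal family. The Harder--Narasimhan filtration of $(E(\g),\ad\beta)$ is defined
by a parabolic reduction \cite{DP}. It is preserved by the centre of $H$, which
only rescales $\beta$. Hence there are a grading $\mu\neq0$ and a reduction of $E$
to the parabolic subgroup with Lie algebra $\h_{\geq0}$, with the following
properties. The section $\beta$ takes values in $V_{\geq0}$, and if $\beta_0$ is
its graded part, then $(E(\g_t),\ad\beta_0)$ is semistable of slope $t$. The
grading is not central, since otherwise $V_{\geq0}\neq0$ would force
$\deg P(V)>0$.

Let $C'$ be the subcomplex $E(\h_{\geq0})\to E(V_{\geq0})\otimes K$ of the
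deformation complex $E(\h)\to E(V)\otimes K$, and let $C''$ be the quotient. The
deformation complex has $\HH^2=0$, because the pair is generic. Near a general
point the reductions form a family, so tangent vectors to the component come from
$\HH^1(C')$. The codimension is therefore at least
$\dim\HH^1(C'')-\dim\HH^2(C')$.

The $\HH^2$ of the graded piece of $C'$ of weight $t$ is dual to the space of
sections of $E((V^*)_{-t})$ commuting with $\beta_0$. By semistability it vanishes
for $t>0$ and has dimension at most $\dim V$ for $t=0$. It remains to prove that
$\ell:=-\chi(C'')\geq\delta$.

Apply Lemma \ref{lem:euler} to the maps $E(\h_t)\to E(V_t)\otimes K$ for $t<0$,
and add the results. If one of these maps is not generically bijective, Lemma
\ref{lem:F}(i) gives $\ell\geq g-1+F(\mu)\geq\delta$. Otherwise Lemma \ref{lem:mu}
applies.

In case (i) of that lemma, $V_{<0}\cong\h_{<0}\otimes V_0$ and
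$\deg P(V)=3\deg E(V_0)$. So $\ell=\deg(E(V_0)\otimes K)=2\delta$.

In case (ii), $V_{<0}=V(1)$, $\h_{<0}=\h(-1)$ and $V_0=V(2)$. Put $n_i=\dim V(i)$,
$b_i=\deg E(V(i))$ and $b_0=\deg E(\h(-1))$. Then $b_0+b_1=\deg E(\g_{<0})<0$, so
$$\ell=b_1-b_0+n_1(2g-2)>2b_1+n_1(2g-2).$$
For $x\in V(2)$, the determinants of $\ad x:\h(-1)\to V(1)$ and of
$(\ad x)^2:V(2)^*\to V(2)$ are non-zero relative invariants of $H_0$, of degrees
$n_1$ and $2n_2$. The centre of $\h_0$ is spanned by $z$ and $z-h/2$, and the
latter acts trivially on $V(2)$. So the two characters are in the ratio
$n_1:2n_2$, and
$$\frac{2n_2}{n_1}\,\ell=2b_2+2n_2(2g-2).$$
Adding the two displayed relations and using \eqref{eq:defect}, we get
$p\ell/n_1>2p\delta$. Hence $\ell>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:pairs}]
Put $k=\delta-2D-1$; we may assume that $k\geq-1$. The space $\cS$ is
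$k$-connected. By the last three propositions, each of the inclusions
$\cS\supset\cN\cap\cS\subset\cN\subset\cC$ is $(k+1)$-connected. So $\cC$ is
$k$-connected, and by Proposition \ref{prop:compare} so is $\cF(P)$.
\end{proof}

\section{Proof of Theorem \ref{thm:pairs}}\label{sec:proof}

The plan is as follows. We first study pairs on a disc with given boundary values,
using the classification of bundles on $\PP^1$. We then cut $X$ open to a disc and
deduce that allowing a pole at a point does not change $\cS(L)$ in the required
range. Once many poles are allowed, linear algebra suffices. The idea of comparing
with a stable space comes from \cite{Se}.

\subsection{Pairs on a disc}

Let $\Lambda$ be the space of loops $S^1\to\Omega$ which are boundary values of
$V$-valued maps of class $W^{1,4}$. For $b\in\Lambda$, let $\cD(b)$ be the space of
pairs $(a,\beta)$ on the trivial bundle over the closed unit disc such that
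$\beta|_{S^1}=b$.

These spaces form a locally trivial bundle over $\Lambda$. Indeed, since $\Omega$
is homogeneous, a loop $b'$ near $b$ can be written as $\exp(u)\,b$, where
$u:S^1\to\h$ depends continuously on $b'$. Extend $u$ to the disc by a bounded
linear operator. Then the gauge transformation $\exp u$ identifies $\cD(b)$ with
$\cD(b')$.

Consequently, up to homeomorphism, $\cD(b)$ depends only on the winding number of
$f\circ b$ in the tube case. In the other case it does not depend on $b$, because
$\Omega$ is simply connected. Note also that pairs on the two sides of a circle
glue to a pair as soon as the boundary values of $\beta$ agree.

\begin{prop}\label{prop:disc}
In the tube case, if $f\circ b$ has winding number $k$, then $\cD(b)$ is
$(k/r-2D)$-connected. Otherwise $\cD(b)$ is weakly contractible.
\end{prop}
\begin{proof}
Let $\zeta$ be the coordinate on $\PP^1$ and $w=1/\zeta$. We use an $H$-bundle $P'$
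on $\PP^1$, trivialised away from $\infty$ and away from $0$, whose transition
function depends only on $\arg\zeta$. Put $\nu=\deg P'(V)/\dim V$.

In the tube case let $\epsilon\in\{0,1\}$ have the parity of $k$, and choose $P'$
with $r\nu=k+\epsilon$. This is possible because the character of $f$ takes the
value $2$ on the coroot of a long root of $V$. In the other case let $\epsilon=0$,
and take $\nu$ as large as we please.

Fix $x_\infty\in V$, lying in $\Omega$ if $\epsilon=0$ and a smooth point of
$\{f=0\}$ if $\epsilon=1$. Let $\cT$ be the space of generic pairs on $P'$, with
$L=\cO$, such that $\beta(\infty)=x_\infty$. If $\epsilon=1$ we also require that
$\lim_{w\to0}f(\beta)/w$ has positive real part. By Lemma \ref{lem:submersion},
$\cT$ is a submanifold of codimension $\dim V$ in the space of all generic pairs.

\smallskip
\noindent{\bf Step 1: $\cT$ is $(\nu-2D)$-connected.}
By Grothendieck's theorem, every holomorphic structure on $P'$ is induced from
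$\cO(1)$ by a cocharacter $\mu$, and $\nu(\mu)=\nu$. The structures of type $\mu$
form a submanifold of codimension $h^1(E(\h))\geq A(\mu)-\dim\h$. Call $\mu$ good
if $V_{\leq0}=0$; this is an open condition on $a$.

Over the structures of type $\mu$, the generic pairs form an open subset of a
vector bundle of rank $h^0(E(V))$. This set is empty unless $V_{\geq0}$ meets
$\Omega$. Its codimension among all generic pairs is
$$h^1(E(\h))-h^1(E(V))\geq F(\mu)-\dim\h .$$
Intersecting with $\cT$ lowers the codimension by at most $\dim V$. By Lemma
\ref{lem:F}(ii), the locus where $\mu$ is not good therefore has real codimension
at least $\nu-2D+2$, both in the affine space of holomorphic structures and in
$\cT$.

Over the good structures, the spaces $H^0(E(V))$ form a vector bundle which
surjects onto the $1$-jets at $\infty$. So there $\cT$ is a bundle of affine spaces
if $\epsilon=0$, and of open half-spaces if $\epsilon=1$. Step 1 now follows from
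Lemma \ref{lem:remove}(ii).

\smallskip
\noindent{\bf Step 2: $\cT$ is weakly equivalent to $\cD(b)$.}
Let $\cT_\rho\subset\cT$ be the open set where $\beta$ lies in $\Omega$ for
$\rho\leq|\zeta|<\infty$. These sets exhaust $\cT$. Dilation gives a deformation of
$\cT_\rho$ into $\cT_1$ which preserves $\cT_1$. So $\cT_1\subset\cT$ is a weak
equivalence.

Restriction to $|w|\leq1$ makes $\cT_1$ a locally trivial bundle with fibre
homeomorphic to $\cD(b)$; in the tube case the winding number is
$r\nu-\epsilon=k$. We must show that the base is weakly contractible. Every
holomorphic structure on the disc has a holomorphic frame normalised at $w=0$, and
these frames form a bundle with contractible fibre. So the base is weakly
equivalent to the space of holomorphic maps $\sigma$ from the disc to $V$ which
satisfy our conditions at $w=0$ and lie in $\Omega$ elsewhere.

Fix one such map $\sigma_*$. A compact family of maps $\sigma$ is deformed by
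rescaling to the family $\sigma(\eta w)$. The conditions on the $1$-jet at $0$ are
convex. So for small $\eta>0$ the linear homotopy from $\sigma(\eta w)$ to
$\sigma_*(\eta w)$ stays in the space.
\end{proof}

\subsection{Adding a pole}

Choose a graph $\Gamma\subset X$ with real analytic edges whose complement is an
open disc. Identify $X\setminus\Gamma$ conformally with $\{|\zeta|<1\}$, and let
$x$ be the point $\zeta=0$. Trivialise $P$ and $L$ over this disc.

\begin{lemma}\label{lem:graph}
In the tube case, the pairs for which $f(\beta)$ has more than $j$ zeros on
$\Gamma$, counted with multiplicity, form a closed subset of $\cS(L)$ of real
codimension greater than $j/r$.
\end{lemma}
\begin{proof}
In $V[w]/(w^n)$ consider the cone defined by $f\equiv0\bmod w^n$. For $u\in\Omega$,
it meets the span of the vectors $uw^i$, $0\leq i<n/r$, only at the origin. So its
codimension is at least $\lceil n/r\rceil$.

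By Lemma \ref{lem:submersion}, vanishing of $f(\beta)$ to orders $n_i\geq1$ at
given distinct points is then a condition of complex codimension at least
$\sum\lceil n_i/r\rceil$. Letting the points move on $\Gamma$, we obtain a set of
real codimension at least $\sum(2\lceil n_i/r\rceil-1)\geq\sum n_i/r$.
\end{proof}

\begin{prop}\label{prop:pole}
The inclusion $\iota:\cS(L)\to\cS(L(x))$ is $(\frac N{2r}-2D)$-connected in the
tube case, and is a weak equivalence otherwise.
\end{prop}
\begin{proof}
Put $n=\frac N{2r}-2D$ in the tube case, and let $n$ be arbitrary otherwise. For
$0<\rho<1$, let $O_\rho\subset\cS(L)$ and $O'_\rho\subset\cS(L(x))$ be the open
sets where $\beta$ lies in $\Omega$ along $|\zeta|=\rho$ and, in the tube case,
$f(\beta)$ has at most $N/2$ zeros outside this circle.

Let $\rho_0<\dots<\rho_q$, and restrict pairs to the complement of
$\{|\zeta|<\rho_0\}$. This makes $\bigcap O_{\rho_i}$ and $\bigcap O'_{\rho_i}$
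locally trivial bundles over the same base, compatibly with $\iota$. The fibres
are $\cD(b)$ and $\cD(\zeta b)$, where $b$ is the boundary value. In the tube case
the winding numbers are at least $N/2$. By Proposition \ref{prop:disc} both fibres
are $n$-connected, so $\iota$ is $n$-connected on every finite intersection.

By the gluing theorem for $n$-connected maps \cite[\S6.7]{tD} and compactness,
$\iota:\bigcup O_\rho\to\bigcup O'_\rho$ is $n$-connected. If $G$ is not of tube
type, these unions are the whole spaces. In the tube case their complements
consist of the pairs with more than $N/2$ zeros on $\Gamma$. By Lemma
\ref{lem:graph} the inclusions of the unions are $\frac N{2r}$-connected, and the
result follows.
\end{proof}

\subsection{Many poles}

The number $N$ increases when $L$ is replaced by $L(x)$. So by Proposition
\ref{prop:pole}, Theorem \ref{thm:pairs} follows from the next lemma. The case
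$i=-1$ is included, and gives non-emptiness.

\begin{lemma}
Every map $S^i\to\cS(L)$ extends to a map from the ball to $\cS(L(jx))$ for large
$j$.
\end{lemma}
\begin{proof}
Write the map as $(a_t,\beta_t)$, and extend $a_t$ over the ball. By compactness
there are distinct points $y_1,\dots,y_q\neq x$, with $2q>i+1$, such that each
$\beta_t$ lies in $\Omega$ at one of them. For large $j$, the spaces
$H^0(E_t(V)\otimes L(jx))$ form a vector bundle over the ball, and evaluation at
these points maps it onto $V^q$. The set $(V\setminus\Omega)^q$ has real
codimension at least $2q$. So the values of $\beta_t$ extend over the ball
avoiding this set, and we lift this extension to an extension of $\beta_t$.
\end{proof}

\section{Proof of Theorem \ref{thm:split}}\label{sec:split}

Now $R$ denotes the union of the schemes attached to all bundles $P$, and
cohomology has rational coefficients. By Proposition \ref{prop:compare} we must
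compute $H^*_H(R)$. Write $\Pi(t)$ for the product in the statement of the theorem.

The number $\kappa$ equals the number of components of the fixed group of $\theta$
in the adjoint group of $\g$. By \cite{KR} this fixed group acts simply
transitively on the principal triples with $h\in\h$ and $e,e^-\in\m$. So there are
$\kappa$ conjugacy classes of principal gradings under $H$. The split real form of
the simply connected complex group has fundamental group $\ZZ/2$ and covers $G$
with degree $\kappa$. So there are $2\kappa$ bundles $P$.

\subsection{The open stratum}

Let $R^0\subset R$ be the open set where $E$ is semistable. It retracts onto the
locus $\varphi=0$. By \cite{AB}, the unstable holomorphic structures have complex
codimension at least $g-1$. Moreover $H^*(B\cG)$ has Poincar\'e series $\Pi(t)$,
and it is generated by K\"unneth components of characteristic classes of the
universal bundle. Hence, in degrees $i\leq2g-4$, the Poincar\'e series of
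$H^*_H(R^0)$ is $2\kappa\Pi(t)$, and the mixed Hodge structure on $H^i_H(R^0)$ is
pure of weight $i$.

\subsection{The branched strata}

Fix a principal grading and non-negative integers $\mathbf n=(n_1,\dots,n_m)$ such
that
$$\ell(\mathbf n):=\sum(d_j-1)n_j<g-1 .$$
Consider the Hodge bundles whose components $\varphi_j$ are non-zero and have $n_j$
zeros. By \eqref{eq:Delta} they have index $\ell(\mathbf n)$. The $\alpha_j$ form a
basis of the characters of $T$. So, with framings of the $T$-bundle, these Hodge
bundles form a principal $T$-bundle $Y_{\mathbf n}$ over $\prod S^{n_j}X$.

Since $d_j\geq2$, we have $\deg E(\alpha_j)=n_j-(2g-2)<0$. Thus $E(\g_{>0})$ is a
sum of line bundles of negative degree. This has three consequences.

First, these Higgs bundles are semistable. Indeed, the Harder--Narasimhan
parabolic subalgebra is graded, so it contains $s$ and the Cartan subalgebra
$\g_0$. It also contains $\varphi$, hence all of $\g_{\geq0}$. Its nilradical, if
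non-zero, would lie in $E(\g_{>0})$ and have positive degree, which is impossible.

Second, $R$ is smooth along $Y_{\mathbf n}$. The field $\varphi$ is generically a
principal nilpotent, so a section commuting with it lies in $E(\g_{>0})$ and
vanishes. Hence $\HH^2(C)=0$.

Third, the reduction of $E$ to the Borel subgroup $B$ with Lie algebra $\h_{\leq0}$
is its Harder--Narasimhan reduction. Its type is a cocharacter which is regular in
$\g$, so it determines $\mathbf n$ and the class of the grading.

By \cite{BB}, the attracting set $Y^+_{\mathbf n}$ of $Y_{\mathbf n}$ is a bundle
of affine spaces over $Y_{\mathbf n}$. Its dimension is
$\dim\HH^1(C_{\leq0})=v-\ell(\mathbf n)-\dim\h_{>0}$. Its points are Higgs bundles
with a framed $B$-reduction whose graded object lies in $Y_{\mathbf n}$.
Harder--Narasimhan reductions are unique and exist in families of constant type,
so $H\times_BY^+_{\mathbf n}$ embeds in $R$. The image $\Sigma_{\mathbf n}$ is a
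smooth subvariety of codimension $\ell(\mathbf n)$ in the smooth locus of $R$, and
$$H^*_H(\Sigma_{\mathbf n})\cong H^*_T(Y_{\mathbf n})\cong
H^*\Bigl(\prod S^{n_j}X\Bigr).$$
In particular this cohomology is pure.

\subsection{Adding up}

Let $Z$ be the closure of the complement of $R^0$ and of all the
$\Sigma_{\mathbf n}$, for the $\kappa$ classes of gradings. A Hodge bundle outside
$R^0$ has $\varphi\neq0$. Since $\h$ is semisimple, its grading is not central. By
Corollary \ref{cor:rigid}, Lemma \ref{lem:splitrigid} and \eqref{eq:Delta}, either
it has index at least $g-1$ or it lies in some $H\cdot Y_{\mathbf n}$. Proposition
\ref{prop:attract} now gives $\dim Z\leq v-(g-1)+D$.

By Lemma \ref{lem:remove}(i), removing $Z$ does not change $H^i_H(R)$ for
$i\leq g-D-3$. Since $\Sigma_{\mathbf n}$ is smooth, removing $Z$ does not change
$H^{i-2\ell(\mathbf n)}_H(\Sigma_{\mathbf n})$ for $i\leq2(g-D-2)$.

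The sets $R^0$ and $\Sigma_{\mathbf n}\setminus Z$ partition $R\setminus Z$
according to the Harder--Narasimhan type of $E$. By semicontinuity, the strata can
be added to $R^0$ one at a time so that each partial union is open. At each step
the Gysin sequence has connecting maps
$$H^i_H(\text{previous union})\longrightarrow
H_H^{i+1-2\ell(\mathbf n)}(\Sigma_{\mathbf n}\setminus Z)(-\ell(\mathbf n)).$$
For $i\leq g-D-3$ the source is pure of weight $i$, by induction, and the target is
pure of weight $i+1$. So these maps vanish, the new union is again pure in this
range, and the Betti numbers add.

In this range the Poincar\'e series of $H_H^*(R)$ is therefore
$$2\kappa\,\Pi(t)+\kappa\prod_{j=1}^m\ \sum_{n\geq0}t^{2(d_j-1)n}P_t(S^nX),$$
where $P_t$ is the Poincar\'e polynomial; the terms with $\ell(\mathbf n)\geq g-1$
lie beyond the range. Macdonald's formula \cite{Ma} states that
$$\sum_{n\geq0}q^nP_t(S^nX)=\frac{(1+qt)^{2g}}{(1-q)(1-qt^2)}.$$
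Taking $q=t^{2d_j-2}$, we see that the second summand equals $\kappa\Pi(t)$. This
proves Theorem \ref{thm:split}.\qed

\begin{thebibliography}{BCGGO}

\bibitem[AC]{AC} D. Alessandrini, B. Collier, The geometry of maximal components of
the $\mathrm{PSp}(4,\RR)$ character variety, Geom. Topol. 23 (2019).

\bibitem[AB]{AB} M. Atiyah, R. Bott, The Yang--Mills equations over Riemann
surfaces, Phil. Trans. R. Soc. London A 308 (1983).

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, Some theorems on actions of algebraic
groups, Ann. of Math. 98 (1973).

\bibitem[BGR]{BGR} O. Biquard, O. Garc\'{\i}a-Prada, R. Rubio, Higgs bundles, the
Toledo invariant and the Cayley correspondence, J. Topol. 10 (2017).

\bibitem[BR]{BR} I. Biswas, S. Ramanan, An infinitesimal study of the moduli of
Hitchin pairs, J. London Math. Soc. 49 (1994).

\bibitem[BCGGO]{BCGGO} S. Bradlow, B. Collier, O. Garc\'{\i}a-Prada, P. Gothen,
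A. Oliveira, A general Cayley correspondence and higher rank Teichm\"uller spaces,
Ann. of Math. 200 (2024).

\bibitem[BGG]{BGG} S. Bradlow, O. Garc\'{\i}a-Prada, P. Gothen, Homotopy groups of
moduli spaces of representations, Topology 47 (2008).

\bibitem[Ca]{Ca} R. Carter, Finite groups of Lie type, Wiley, 1985.

\bibitem[Co]{Co} K. Corlette, Flat $G$-bundles with canonical metrics,
J. Differential Geom. 28 (1988).

\bibitem[DU]{DU} G. Daskalopoulos, K. Uhlenbeck, An application of transversality
to the topology of the moduli space of stable bundles, Topology 34 (1995).

\bibitem[DP]{DP} A. Dey, R. Parthasarathi, On Harder--Narasimhan reductions for
Higgs principal bundles, Proc. Indian Acad. Sci. Math. Sci. 115 (2005).

\bibitem[tD]{tD} T. tom Dieck, Algebraic topology, EMS, 2008.

\bibitem[DG]{DG} V. Drinfeld, D. Gaitsgory, On a theorem of Braden, Transform.
Groups 19 (2014).

\bibitem[GGM]{GGM} O. Garc\'{\i}a-Prada, P. Gothen, I. Mundet i Riera, The
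Hitchin--Kobayashi correspondence, Higgs pairs and surface group representations,
arXiv:0909.4487.

\bibitem[GM]{GM} O. Garc\'{\i}a-Prada, I. Mundet i Riera, Representations of the
fundamental group of a closed oriented surface in $\Symp(4,\RR)$, Topology 43
(2004).

\bibitem[Gol]{Gol} W. Goldman, Topological components of spaces of
representations, Invent. Math. 93 (1988).

\bibitem[Go1]{Go1} P. Gothen, Components of spaces of representations and stable
triples, Topology 40 (2001).

\bibitem[Go2]{Go2} P. Gothen, Topology of $\mathrm U(2,1)$ representation spaces,
Bull. London Math. Soc. 34 (2002).

\bibitem[Ha]{Ha} H. Hamm, Lokale topologische Eigenschaften komplexer R\"aume,
Math. Ann. 191 (1971).

\bibitem[HL]{HL} H. Hamm, L\^e D. T., Rectified homotopical depth and Grothendieck
conjectures, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[Hi1]{Hi1} N. Hitchin, The self-duality equations on a Riemann surface,
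Proc. London Math. Soc. 55 (1987).

\bibitem[Hi2]{Hi2} N. Hitchin, Lie groups and Teichm\"uller space, Topology 31
(1992).

\bibitem[Ke]{Ke} G. Kempf, Instability in invariant theory, Ann. of Math. 108
(1978).

\bibitem[Ki]{Ki} F. Kirwan, Cohomology of quotients in symplectic and algebraic
geometry, Princeton University Press, 1984.

\bibitem[Ko]{Ko} B. Kostant, On the existence and irreducibility of certain series
of representations, in Lie groups and their representations, Halsted, 1975.

\bibitem[KR]{KR} B. Kostant, S. Rallis, Orbits and representations associated with
symmetric spaces, Amer. J. Math. 93 (1971).

\bibitem[Le]{Le} E. Lerman, Gradient flow of the norm squared of a moment map,
Enseign. Math. 51 (2005).

\bibitem[Ma]{Ma} I. Macdonald, Symmetric products of an algebraic curve, Topology 1
(1962).

\bibitem[RS]{RS} R. Richardson, P. Slodowy, Minimum vectors for real reductive
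algebraic groups, J. London Math. Soc. 42 (1990).

\bibitem[Se]{Se} G. Segal, The topology of spaces of rational functions, Acta Math.
143 (1979).

\bibitem[Si]{Si} C. Simpson, Moduli of representations of the fundamental group of
a smooth projective variety II, Publ. Math. IH\'ES 80 (1994).

\bibitem[Vi]{Vi} E. Vinberg, The Weyl group of a graded Lie algebra, Math. USSR
Izv. 10 (1976).

\bibitem[WW]{WW} R. Wentworth, G. Wilkin, Cohomology of $\mathrm U(2,1)$
representation varieties of surface groups, Proc. London Math. Soc. 106 (2013).

\end{thebibliography}
\end{document}
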